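\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Gabor frame bounds near the critical density in all dimensions\\ and singularities of theta divisors}
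\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast the lower frame bound of a Gabor system in $L^2(\R^d)$ tends to zero as its lattice approaches a symplectic lattice of critical density. For the Gaussian window and a dilation of the lattice by $1-\delta$, we prove that the bound is asymptotic to $\kappa\delta^m$, where $m$ is the largest multiplicity of the associated theta divisor and $\kappa>0$ is explicit. This extends the one-dimensional theorem of Borichev, Gr\"ochenig and Lyubarskii to every dimension. For an arbitrary Schwartz window and an arbitrary linear deformation, we compute the term of order $\delta$ and give a sign condition under which the bound decays faster than every power. Applications include Jacobians of curves, products of elliptic curves, and deformations that increase the density while the bound stays smaller than every power of $\delta$.
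\end{abstract}

\noindent{\bf Keywords:} Gabor frames, critical density, Fock space, theta divisor, Zak transform

\section{Introduction}

Gabor frames expand a function on $\R^d$ into time-frequency shifts of a single window along a lattice $\Lambda\subset\R^{2d}$ \cite{Gr01}. The density of the lattice measures the redundancy of the expansion, and the lower frame bound $A$ measures its stability. A frame must have density at least one. For a well-localized window the density must be strictly larger than one, and $A$ tends to zero at the critical value \cite{FK}. The rate of this decay is the price of removing redundancy. For the Gaussian window, $A$ is also the sampling constant of $\Lambda$ in the Bargmann--Fock space.

Our objective is to find this rate in every dimension. When $d=1$, the Gaussian generates a frame on every lattice of density larger than one \cite{Ly,SW}, and Borichev, Gr\"ochenig and Lyubarskii \cite{BGL} proved that $A\asymp\delta$ on the lattice $(1-\delta)\Z^2$. Linear bounds for some other windows on the line are obtained in \cite{KS}. In any dimension, Gr\"ochenig, Romero and Speckbacher \cite{GRS} showed that frame bounds are Lipschitz under dilations, which gives $A=O(\delta)$. Much less is known from below when $d\ge2$. Sufficient conditions for multivariate Gaussian frames are given in \cite{Gr11,GL,LW,RUZ}, and links with theta functions and complex tori appear in \cite{LM,LW}. As far as we know, however, the order of $A$ near the critical density had been determined only for tensor products of one-dimensional systems, where it is $\delta^d$ for the Gaussian.

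We show that the answer depends on the lattice through algebraic geometry. A symplectic lattice $\Lambda_0\subset\C^d$ defines a principally polarized abelian variety with a theta divisor $\Theta$. For the Gaussian on $(1-\delta)\Lambda_0$ we prove that
\[
 A=(\kappa+o(1))\,\delta^{m},\qquad m=\max_{x\in\Theta}\ {\rm mult}_x\Theta ,
\]
where $\kappa$ is computed from the tangent cones of $\Theta$ at its most singular points. Every exponent between $1$ and $d$ occurs. The same order holds on an open cone of deformations of $\Lambda_0$, and the theorem covers non-principal polarizations as well. A second theorem gives the coefficient of $\delta$ for every Schwartz window and every direction of deformation.

Both proofs work with the Gram matrix of the adjoint lattice. For the Gaussian, changing the symplectic form by an even integral form does not change this matrix, but it exhibits the matrix as a positive combination of Gram matrices of Hermite functions. The weights are powers of $\delta$, and the Hermite functions detect the Taylor coefficients of the theta function. This is a lattice counterpart of the isometry theorem of Newman and Shapiro \cite{NS}. For general windows we treat the Gram matrix as a tight-binding operator and expand it to all orders on slowly modulated wave packets at a zero of its symbol, as in \cite{BCMQ}. The sign condition that results is H\"ormander's bracket condition \cite{Ho,DSZ}.

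Increasing the density does not always help. When $d\ge2$, there are open cones of directions along which the density grows linearly and $A=O(\delta^K)$ for every $K$. We do not decide whether these systems are frames. Critical lattices that are not symplectic also lie outside the scope of this paper.

\medskip

Section \ref{sec:main} fixes the setting and states the two theorems. Section \ref{sec:appli} evaluates the exponent for several families of lattices, and section \ref{sec:indef} treats the directions of fast decay. Auxiliary results and the remaining proofs are collected in the appendices.

\section{Gabor systems near integral lattices and main results}\label{sec:main}

\paragraph{Gabor systems and Fock space representation.}
We identify $(t,\xi)\in\R^{2d}$ with $t-i\xi\in\C^d$, and write $\ip zw=\sum_j z_j\bar w_j$ and $\omega(z,w)=\im\ip zw$. The Fock space $\cF$ consists of the entire functions of finite norm for the inner product $(f,g)=\int_{\C^d} f\bar g\,e^{-\pi|z|^2}dz$. It carries the unitary operators
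\begin{equation}\label{eq:W}
 W(w)f(z)=e^{\pi\ip zw-\pi|w|^2/2}f(z-w),\qquad W(w)W(w')=e^{-i\pi\omega(w,w')}W(w+w').
\end{equation}
The Bargmann transform identifies $L^2(\R^d)$ with $\cF$ and time-frequency shifts with the $W(w)$, up to phases \cite{Fo,Gr01}. It sends the Gaussian $2^{d/4}e^{-\pi|t|^2}$ to the constant function $1$. It sends the Schwartz class onto the space $\cF_\cS$ of entire $f$ for which $e^{-\pi|z|^2/2}f$ decreases rapidly. The lower frame bound of a window $g\in\cF_\cS$ on a lattice $\Lambda\subset\C^d$ is
\[
 A(g,\Lambda)=\inf_{\|f\|=1}\ \sum_{\lambda\in\Lambda}|(f,W(\lambda)g)|^2 .
\]
We write $\vol\Lambda$ for the covolume and $\Lambda^\circ=\{\gamma:\omega(\gamma,\Lambda)\subset\Z\}$ for the adjoint lattice. We use the duality principle of \cite{DLL,Ja,RS}. For general lattices and several windows, see \cite{Ri,JL}.

\begin{proposition}\label{prop:duality}
Let $g_1,\dots,g_n\in\cF_\cS$ and let $\Lambda$ be a lattice. The infimum and supremum of $\sum_i\sum_{\lambda\in\Lambda}|(f,W(\lambda)g_i)|^2$ over unit vectors $f\in\cF$ equal, respectively, the infimum and supremum of
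\[
 \frac1{\vol\Lambda}\sum_i\Big\|\sum_{\gamma\in\Lambda^\circ}c(\gamma)W(\gamma)g_i\Big\|^2
\]
over unit vectors $c\in\ell^2(\Lambda^\circ)$.
\end{proposition}

\paragraph{Integral lattices and theta functions.}
The following assumption is in force throughout the paper.

\begin{assumption}\label{as:integral}
The adjoint $\Gamma=\Lambda_0^\circ$ of the reference lattice $\Lambda_0$ satisfies $\omega(\Gamma,\Gamma)\subset\Z$.
\end{assumption}

The density $N=\vol\Gamma=1/\vol\Lambda_0$ is then an integer. The main case is $N=1$. Then $\Lambda_0=\Gamma$ is the image of $\Z^{2d}$ under a linear symplectic map, and we call $\Lambda_0$ \emph{symplectic}.

Choose $\chi:\Gamma\to\{\pm1\}$ with $\chi(\gamma+\nu)=\chi(\gamma)\chi(\nu)e^{i\pi\omega(\gamma,\nu)}$. In a basis $(\gamma_i)$ of $\Gamma$, one may take $\chi(\sum n_i\gamma_i)=(-1)^{\sum_{i<j}n_in_j\omega(\gamma_i,\gamma_j)}$. A \emph{theta function} is an entire function such that $\chi(\gamma)W(\gamma)\theta=\theta$ for all $\gamma\in\Gamma$. The theta functions are the sections of an ample line bundle on the abelian variety $X=\C^d/\Gamma$, and they form a space of dimension $N$ \cite[Chapters 2--4]{BL}. Let $\theta_1,\dots,\theta_N$ be an orthonormal basis for the inner product $\int_X\theta\bar\theta' e^{-\pi|z|^2}dz$. We set
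\begin{equation}\label{eq:rho}
 \rho(x)=e^{-\pi|x|^2}\sum_j|\theta_j(x)|^2,\qquad \theta_{j,x}=W(-x)\theta_j,\qquad\text{so that}\qquad \rho(x+w)=e^{-\pi|w|^2}\sum_j|\theta_{j,x}(w)|^2 .
\end{equation}

Let $B_k\subset X$ be the set where all the $\theta_j$ vanish to order at least $k$. These sets are compact and decreasing, and their intersection is empty. Hence
\[
 m=\max\{k\ge0:B_k\neq\emptyset\}
\]
is finite. When $N=1$, the set $B_1$ is the theta divisor $\Theta$ and $m$ is its largest multiplicity. For $x\in B_m$, let $p_{j,x}$ be the homogeneous part of degree $m$ in the Taylor series of $\theta_{j,x}$ at the origin. For a positive definite Hermitian matrix $h$, define
\begin{equation}\label{eq:kappa}
 \kappa(h)=N\min_{x\in B_m}\ \sum_{j=1}^N\int_{\C^d}\big|p_{j,x}\big((2h)^{1/2}w\big)\big|^2e^{-\pi|w|^2}dw .
\end{equation}
We have $\kappa(h)>0$ because $B_{m+1}$ is empty.

\paragraph{Deformations of the lattice.}
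Let $S$ be a real-linear map of $\C^d$, with complex-linear part $S_cz=\frac12(Sz-iS(iz))$. For small $\delta>0$ we define
\begin{equation}\label{eq:deform}
 \Lambda_\delta=(I-\delta S)\Lambda_0,\qquad h=\tfrac12(S_c+S_c^*),\qquad \sigma(z,w)=\omega(Sz,w)+\omega(z,Sw).
\end{equation}
The real trace of $S$ is $2\tr h$, so $\Lambda_\delta$ has density $N(1+2\delta\tr h+O(\delta^2))$. Define $S^\sharp$ by $\omega(S^\sharp z,w)=\omega(z,Sw)$. Then
\begin{equation}\label{eq:M}
 \Lambda_\delta^\circ=M_\delta\Gamma,\qquad M_\delta=(I-\delta S^\sharp)^{-1},\qquad \omega_\delta:=\omega(M_\delta\,\cdot\,,M_\delta\,\cdot)=\omega+\delta\sigma_\delta ,
\end{equation}
where $\sigma_\delta$ is smooth in $\delta$ and $\sigma_0=\sigma$. The operation $\sharp$ sends a complex-linear map to its Hermitian adjoint and an antilinear map to an antilinear map. Therefore
\begin{equation}\label{eq:Msplit}
 M_\delta z=M'z+M''\bar z,\qquad M'=I+\delta S_c^*+O(\delta^2),\qquad M''=O(\delta),
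\end{equation}
with complex matrices $M'$ and $M''$. Constants below may depend on $\Lambda_0$, $S$ and the window, and all asymptotics refer to $\delta\downarrow0$.

\paragraph{The Gaussian window.}
Our first main result identifies the exponent and the constant.

\begin{theorem}\label{thm:gauss}
Suppose that Assumption \ref{as:integral} holds.
\begin{enumerate}
\item[(i)] For every $S$ we have $A(1,\Lambda_\delta)=O(\delta^m)$.
\item[(ii)] If $h$ is positive definite, then $\liminf\delta^{-m}A(1,\Lambda_\delta)\ge\kappa(h)$. In particular $A(1,\Lambda_\delta)\asymp\delta^m$.
\item[(iii)] If $h$ is positive definite and $S$ is complex-linear, then $A(1,\Lambda_\delta)=(\kappa(h)+o(1))\,\delta^m$.
\end{enumerate}
\end{theorem}

Dilations correspond to $S=h=I$ and are covered by (iii).

\begin{proof}
By a \emph{form} we mean a real-bilinear map $H:\C^d\times\C^d\to\C$ with $H(w,z)=\overline{H(z,w)}$. We write $H\ge0$ if every finite matrix $(H(z_i,z_j))$ is positive semidefinite. To a form we attach the matrix
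\begin{equation}\label{eq:EH}
 E_H(\gamma,\gamma')=\exp\Big(\pi H(\gamma,\gamma')-\frac\pi2H(\gamma,\gamma)-\frac\pi2H(\gamma',\gamma')\Big)
 =e^{i\pi\im H(\gamma,\gamma')}\,e^{-\frac\pi2H(\gamma'-\gamma,\gamma'-\gamma)}
\end{equation}
on $\Gamma\times\Gamma$. Let $\mu(H)$ be the infimum of its quadratic form over finitely supported unit vectors. For $H_\delta(z,w)=\ip{M_\delta z}{M_\delta w}$, this matrix is the Gram matrix of the functions $W(M_\delta\gamma)1$. Proposition \ref{prop:duality} thus gives
\begin{equation}\label{eq:Amu}
 A(1,\Lambda_\delta)=(N+O(\delta))\,\mu(H_\delta).
\end{equation}
The proof rests on two properties of $\mu$:
\begin{equation}\label{eq:two}
 \mu(H+H')\ge\mu(H)\quad\text{if }H'\ge0,\qquad\qquad \mu(H-2i\omega)=\mu(H).
\end{equation}
For the first, $E_{H'}$ has unit diagonal and is positive semidefinite by the Schur product theorem. If $E_H-sI$ is positive semidefinite, then so is its entrywise product with $E_{H'}$, which is $E_{H+H'}-sI$. The second holds because $e^{-2\pi i\omega}=1$ on $\Gamma\times\Gamma$.

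\emph{Upper bounds.} Let $P\ge0$ be a Hermitian matrix, and let $K_P(z,w)=\ip zw+2\re\ip{Pz}w$. The imaginary part of $K_P$ is $\omega$, and
\[
 e^{-\pi\ip{P\nu}\nu}=\int_{\C^d} e^{2\pi i\omega(P^{1/2}w,\nu)}e^{-\pi|w|^2}dw .
\]
By Lemma \ref{lem:twisted}(iii) and formula \eqref{eq:rhoF} below,
\begin{equation}\label{eq:avg}
 \mu(K_P)=\min_x\sum_{\nu\in\Gamma}\chi(\nu)e^{2\pi i\omega(x,\nu)}e^{-\frac\pi2|\nu|^2-\pi\ip{P\nu}\nu}
 =\min_x\int_{\C^d}\rho(x+P^{1/2}w)\,e^{-\pi|w|^2}dw .
\end{equation}
If $x\in B_m$, then \eqref{eq:rho} and the boundedness of $\rho$ give $\rho(x+w)\le C|w|^{2m}$ for all $w$.

In a real orthonormal basis, the form $\re\ip\cdot\cdot$ is represented by the identity matrix and $H_\delta-\ip\cdot\cdot$ by a Hermitian matrix of size $O(\delta)$. Hence $K_P-H_\delta\ge0$ for $P=C\delta I$ with $C$ large. By \eqref{eq:two} and \eqref{eq:avg} we get $\mu(H_\delta)\le\mu(K_P)=O(\delta^m)$, which proves (i).

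Under the hypotheses of (iii), $M_\delta$ is complex-linear and we may take $P=M_\delta^*M_\delta-I=2\delta h+O(\delta^2)$. Indeed $P>0$ for small $\delta$, and $(K_P-H_\delta)(z,w)=\overline{\ip{Pz}w}$ is a nonnegative form. Let $x$ attain the minimum in \eqref{eq:kappa}. By \eqref{eq:rho},
\[
 \delta^{-m}\rho(x+P^{1/2}w)\longrightarrow\sum_j\big|p_{j,x}\big((2h)^{1/2}w\big)\big|^2 ,
\]
and the left side is at most $C|w|^{2m}$. Dominated convergence gives $\limsup\delta^{-m}\mu(H_\delta)\le\kappa(h)/N$. So (iii) follows from (ii).

\emph{Lower bound.} Given finitely many $z_i\in\C^d$ and $c_i\in\C$, put $u=\sum c_iz_i$ and $v=\sum c_i\bar z_i$. Since $2i\omega(z,w)=\ip zw-\overline{\ip zw}$, we obtain from \eqref{eq:Msplit} that
\begin{align*}
 \sum_{i,j}c_i\bar c_j(H_\delta-2i\omega)(z_i,z_j)&=|M'u+M''v|^2-|u|^2+|v|^2\\
 &\ge|v|^2+2\delta\ip{hu}u-C\delta|u||v|-C\delta^2|u|^2 .
\end{align*}
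We use $2\delta|u||v|\le\delta^{3/2}|u|^2+\delta^{1/2}|v|^2$ and $h>0$. The right side is then at least $\alpha(|v|^2+2\delta\ip{hu}u)$, where $\alpha=1-C'\delta^{1/2}$. This says that $H_\delta-2i\omega-H'_\delta\ge0$ for the form
\begin{equation}\label{eq:model}
 H'_\delta(z,w)=\alpha\big(\overline{\ip zw}+2\delta\ip{hz}w\big).
\end{equation}
By \eqref{eq:two}, we have $\mu(H_\delta)=\mu(H_\delta-2i\omega)\ge\mu(H'_\delta)$. Lemma \ref{lem:model} below expands $E_{H'_\delta}$ in Gram matrices of Hermite functions and shows that $\liminf\delta^{-m}\mu(H'_\delta)\ge\kappa(h)/N$. With \eqref{eq:Amu}, this proves (ii).
\end{proof}

\begin{remark}
By Proposition \ref{prop:duality} and Lemma \ref{lem:cont}, the upper frame bound tends to $N\max\rho$. When $h>0$, the condition number of the frame therefore has the exact order $\delta^{-m}$.
\end{remark}

\paragraph{General windows and general directions.}
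For $f\in\cF_\cS$ we define the smooth functions
\[
 Z_jf(x)=(W(x)f,\theta_j),\qquad x\in\C^d .
\]
The integrals converge because $e^{-\pi|z|^2/2}\theta_j$ is bounded. When $N=1$ we drop the index, and $Zf$ is the Zak transform of $f$ in a symmetric gauge. It satisfies $Zf(x+\gamma)=\chi(\gamma)e^{i\pi\omega(\gamma,x)}Zf(x)$. It is thus a section of a topologically nontrivial line bundle on $X$, and it has a zero.

Every real-linear map $\ell:\C^d\to\C$ can be written uniquely as
\begin{equation}\label{eq:bracket}
 \ell(w)=\omega(w,v_1)+i\omega(w,v_2),\qquad v_1,v_2\in\C^d .
\end{equation}
We define its bracket by $\{\ell\}=\sigma(v_1,v_2)$, with $\sigma$ as in \eqref{eq:deform}. Multiplying $\ell$ by $a+ib$ replaces $(v_1,v_2)$ by $(av_1-bv_2,bv_1+av_2)$. Hence $\{c\ell\}=|c|^2\{\ell\}$ for $c\in\C$. In particular $\{dZg(x)\}$ is $\Gamma$-periodic on the zero set of $Zg$, and we may define
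\begin{equation}\label{eq:beta}
 \beta(g,S)=\frac1\pi\,\min_{Zg(x)=0}\ \{dZg(x)\}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $\Lambda_0$ be symplectic, let $g\in\cF_\cS$, and let $S$ be any real-linear map. Then
\[
 A(g,\Lambda_\delta)=\max\{\beta(g,S),0\}\,\delta+o(\delta).
\]
If $\beta(g,S)<0$, then $A(g,\Lambda_\delta)=O(\delta^K)$ for every $K$.
\end{theorem}

The zeros of $Zg$ are not assumed to be nondegenerate. The proof is given in Appendix \ref{app:general}.

\section{Applications}\label{sec:appli}

In this section $\Lambda_\delta=(1-\delta)\Lambda_0$. We first read off the exponent in Theorem \ref{thm:gauss} from known facts about theta divisors. We then specialize Theorem \ref{thm:general} to dilations.

\subsection{Gaussians on symplectic lattices}

By metaplectic covariance \cite{Fo}, this case is equivalent to that of the windows $\det(2\im\tau)^{1/4}e^{i\pi t\cdot\tau t}$ on the cubic lattice $(1-\delta)\Z^{2d}$, with $\tau$ in the Siegel upper half-space. In those terms, $m$ is the largest order of vanishing of Riemann's theta function with period matrix $\tau$.

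Koll\'ar proved that $m\le d$ \cite[Theorem 17.13]{Ko}. Smith and Varley proved that $m=d$ exactly when $X$, with its polarization, is a product of elliptic curves \cite{SV}. For a generic principally polarized abelian variety, $\Theta$ is smooth \cite{AM}. Finally, $m$ is additive under products, so a product of $k$ generic factors has $m=k$. Theorem \ref{thm:gauss}(iii) now gives the following.

\begin{corollary}\label{cor:range}
For every symplectic lattice $\Lambda_0$ there are $c,C>0$ such that $c\delta^d\le A(1,\Lambda_\delta)\le C\delta$ for small $\delta$. The order is $\delta$ if and only if $\Theta$ is smooth. It is $\delta^d$ if and only if $X$ is a polarized product of elliptic curves. Each of the orders $\delta,\delta^2,\dots,\delta^d$ occurs.
\end{corollary}

The tensor product case is thus the least stable one. For $d=2$, the order is $\delta^2$ for products of elliptic curves and $\delta$ for all other symplectic lattices.

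\paragraph{The constant in dimension one.}
Let $\Lambda_0=y^{-1/2}(\Z+\tau\Z)$ with $y=\im\tau>0$. Up to a translation,
\[
 \rho(z)=\sqrt{2y}\,|\vartheta_1(\sqrt y\,z\,|\,\tau)|^2e^{-2\pi(\im z)^2},
\]
where $\vartheta_1$ is the odd Jacobi theta function with zero set $\Z+\tau\Z$. Since $\vartheta_1'(0|\tau)=2\pi\eta(\tau)^3$, with $\eta$ the Dedekind function, \eqref{eq:kappa} gives $\kappa(I)=8\sqrt2\,\pi\,y^{3/2}|\eta(\tau)|^6$. For the square lattice considered in \cite{BGL}, this is approximately $7.31$.

\paragraph{Jacobians.}
Suppose that $X$ is the Jacobian of a smooth curve of genus $d\ge2$. By Riemann's singularity theorem, $m$ is the largest value of $h^0(L)$ over the line bundles $L$ of degree $d-1$ on the curve. Clifford's theorem bounds this by $\lfloor(d+1)/2\rfloor$, with equality for hyperelliptic curves. For a general curve it equals $\lfloor\sqrt d\rfloor$, by the Brill--Noether theorem. We refer to \cite{ACGH} for these facts. Consequently
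\[
 A(1,\Lambda_\delta)\asymp\delta^{\lfloor\sqrt d\rfloor}\quad\text{for a general curve},\qquad
 A(1,\Lambda_\delta)\asymp\delta^{\lfloor(d+1)/2\rfloor}\quad\text{for a hyperelliptic curve}.
\]
In genus three, for example, the frame bound has order $\delta$ for plane quartics and order $\delta^2$ for hyperelliptic curves.

\subsection{Gaussians on lattices of higher density}

When $N\ge2$, we have $A(1,\Lambda_0)=N\min\rho$ by Proposition \ref{prop:duality} and \eqref{eq:avg} with $P=0$. The Gaussian therefore generates a frame on $\Lambda_0$ exactly when the theta functions have no common zero. If $N\le d$, they always have one, since they are sections of an ample line bundle on a projective variety of dimension $d$. Theorem \ref{thm:gauss} shows that the frame property is restored by any sufficiently small contraction, at the rate $\delta^m$ set by the base locus.

\subsection{Schwartz windows under dilation}

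Let $N=1$ and $S=I$, so that $\sigma=2\omega$. For $\ell(w)=\ip nw+\ip w{n'}$, the vectors in \eqref{eq:bracket} are $v_1=-i(n+n')$ and $v_2=n'-n$. Hence $\{\ell\}=2(|n|^2-|n'|^2)$, and
\[
 \beta(g,I)=\frac2\pi\,\min_{Zg(x)=0}\ \sum_{j=1}^d\Big(|\partial_{\bar z_j}Zg(x)|^2-|\partial_{z_j}Zg(x)|^2\Big).
\]
By Theorem \ref{thm:general}, the upper bound $O(\delta)$ of \cite{GRS} gives the true order exactly when this number is positive. A single zero of $Zg$ at which the sum is negative forces decay faster than every power of $\delta$.

\section{Indefinite deformations, density, and loss of stability}\label{sec:indef}

The density of $\Lambda_\delta$ increases to first order when $\tr h>0$, whereas Theorem \ref{thm:gauss}(ii) requires $h>0$. The two conditions differ as soon as $d\ge2$. We now show that the second one governs the frame bound. Throughout this section $\Lambda_0$ is symplectic.

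For the Gaussian, $Z1(x)=\overline{\theta(x)}\,e^{-\pi|x|^2/2}$. At a point $x\in\Theta$ this gives $dZ1(x)w=\ip{n_x}w$, where $n_x=e^{-\pi|x|^2/2}\,\overline{\nabla\theta(x)}$. The vectors in \eqref{eq:bracket} are $v_1=-in_x$ and $v_2=-n_x$, so that
\begin{equation}\label{eq:gaussbracket}
 \{dZ1(x)\}=\sigma(in_x,n_x)=\re\ip{Sn_x-iS(in_x)}{n_x}=2\ip{hn_x}{n_x}.
\end{equation}

\begin{corollary}\label{cor:dichotomy}
Suppose that $\Theta$ is irreducible. If $h$ is positive definite, then $A(1,\Lambda_\delta)\asymp\delta^m$. If $h$ has a negative eigenvalue, then $A(1,\Lambda_\delta)=O(\delta^K)$ for every $K$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:gauss}(ii). The Gauss map of an irreducible reduced ample divisor on an abelian variety is dominant \cite[Section 4.4]{BL}. The lines $\C n_x$, with $x$ a smooth point of $\Theta$, are therefore dense in projective space. If $h$ has a negative eigenvalue, then $\ip{hn_x}{n_x}<0$ for one of them. By \eqref{eq:gaussbracket} we get $\beta(1,S)<0$, and Theorem \ref{thm:general} applies.
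\end{proof}

For example, $S={\rm diag}(-1,2,\dots,2)$ increases the density when $d\ge2$ and falls in the second case. The phenomenon is not special to Gaussians.

\begin{corollary}\label{cor:cone}
Let $d\ge2$, and suppose that $Zg$ has a zero at which $dZg$ has real rank two. Then there is a nonempty open cone of maps $S$ with $\tr h>0$ such that $A(g,\Lambda_\delta)=O(\delta^K)$ for every $K$.
\end{corollary}

\begin{proof}
At that zero, $v_1$ and $v_2$ are linearly independent over $\R$. The bracket $\omega(Sv_1,v_2)+\omega(v_1,Sv_2)$ is a nonzero linear function of $S$, and it depends only on the restriction of $S$ to the plane spanned by $v_1,v_2$. Choose this restriction so that the bracket is negative. Since $2d>2$, we can then choose $S$ on a complement of the plane so that its trace is positive. Both conditions are open and invariant under positive scaling, and Theorem \ref{thm:general} applies.
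\end{proof}

Two questions about the Gaussian remain open in this setting. The first is the exact order when $h$ is positive semidefinite and singular. The second is the constant when $m\ge2$ and $S$ is not complex-linear, for which we prove only the lower bound $\kappa(h)$.

\appendix
\numberwithin{equation}{section}

\section{Twisted convolution operators}

\subsection{Notation and symbols}

For a real alternating form $\vartheta$ on $\C^d$ and $a\in\ell^1(\Gamma)$, define an operator on $\ell^2(\Gamma)$ by
\[
 \cT_\vartheta(a)c(\gamma)=\sum_{\nu\in\Gamma}a(\nu)\,e^{i\pi\vartheta(\gamma,\nu)}\,c(\gamma+\nu).
\]
We write $a^*(\nu)=\overline{a(-\nu)}$ and $e_x(\nu)=\chi(\nu)e^{2\pi i\omega(x,\nu)}$. Then $e_x(-\nu)=\overline{e_x(\nu)}$ and
\begin{equation}\label{eq:ex}
 e_x(\gamma+\nu)\,e^{i\pi\omega(\gamma,\nu)}=e_x(\gamma)e_x(\nu).
\end{equation}
The \emph{symbol} of $a$ is the continuous periodic function $\hat a(x)=\sum_\nu a(\nu)e_x(\nu)$. It determines $a$.

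For $f,g\in\cF_\cS$, the function $a_{f,g}(z)=(W(z)f,g)$ belongs to $\cS(\C^d)$ \cite{Fo,Gr01}. Its composition $a_{f,g}\circ M$ with an invertible real-linear map $M$, restricted to $\Gamma$, therefore depends continuously on $M$ in $\ell^1(\Gamma)$.

\begin{lemma}\label{lem:twisted}
\begin{enumerate}
\item[(i)] We have $\|\cT_\vartheta(a)\|\le\|a\|_1$, $\cT_\vartheta(a)^*=\cT_\vartheta(a^*)$ and $\cT_\vartheta(a)\cT_\vartheta(b)=\cT_\vartheta(a*_\vartheta b)$, where
\[
 (a*_\vartheta b)(\xi)=\sum_{\nu+\nu'=\xi}e^{i\pi\vartheta(\nu,\nu')}a(\nu)b(\nu').
\]
The product $a*_\vartheta b\in\ell^1$ is jointly continuous in $(\vartheta,a,b)$, and the symbol of $a*_\omega b$ is $\hat a\hat b$.
\item[(ii)] Let $M$ be invertible and real-linear, and put $D_fc=\sum_\gamma c(\gamma)W(M\gamma)f$ for $f\in\cF_\cS$. Then $D_f:\ell^2(\Gamma)\to\cF$ is bounded, and $D_g^*D_f=\cT_\vartheta(a_{f,g}\circ M)$ with $\vartheta=\omega(M\,\cdot\,,M\,\cdot)$.
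\item[(iii)] We have $\cT_{-\omega}(a)=\cT_\omega(a)$, and the spectrum of this operator is the range of $\hat a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities in (i) follow from the definitions and \eqref{eq:ex}, and continuity follows by dominated convergence. For (ii), \eqref{eq:W} gives
\[
 \big(W(M(\gamma+\nu))f,W(M\gamma)g\big)=e^{i\pi\vartheta(\gamma,\nu)}a_{f,g}(M\nu).
\]
The case $f=g$ shows that $D_f$ is bounded. For (iii), we have $e^{i\pi\omega}=e^{-i\pi\omega}$ on $\Gamma\times\Gamma$. Conjugation by $\chi$ turns $\cT_\omega(a)$ into the ordinary convolution $c\mapsto\sum_\nu\chi(\nu)a(\nu)c(\cdot+\nu)$. The characters of $\Gamma$ are the functions $e^{2\pi i\omega(x,\cdot)}$, so the Fourier multiplier of this convolution is $\hat a$.
\end{proof}

\begin{lemma}\label{lem:zak}
For $f,g\in\cF_\cS$, the symbol of $a_{f,g}$ is $\sum_jZ_jf\,\overline{Z_jg}$. In particular,
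\begin{equation}\label{eq:rhoF}
 \rho(x)=\sum_{\nu\in\Gamma}e^{-\pi|\nu|^2/2}e_x(\nu).
\end{equation}
\end{lemma}

\begin{proof}
The series $\sum_\nu\chi(\nu)W(\nu)f$ converges locally uniformly to a theta function. Unfolding the integral over $X$ shows that its coefficient on $\theta_j$ is $(f,\theta_j)$. Pairing with $g$ gives
\[
 \sum_\nu\chi(\nu)(W(\nu)f,g)=\sum_j(f,\theta_j)\overline{(g,\theta_j)}.
\]
Now replace $f,g$ by $W(x)f,W(x)g$, and use $W(-x)W(\nu)W(x)=e^{2\pi i\omega(x,\nu)}W(\nu)$. For $f=g=1$, we have $a_{1,1}(\nu)=e^{-\pi|\nu|^2/2}$ and $Z_j1(x)=\overline{\theta_{j,x}(0)}$, which gives \eqref{eq:rhoF}.
\end{proof}

\subsection{Continuity of the bottom of the spectrum}

The next lemma is a weak form of known results \cite{Be,Co}. We include the short proof by Gaussian smoothing.

\begin{lemma}\label{lem:cont}
The number $\min\spec\cT_\vartheta(a)$ is jointly continuous in $\vartheta$ and in $a=a^*\in\ell^1(\Gamma)$.
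\end{lemma}

\begin{proof}
By Lemma \ref{lem:twisted}(i), it is $1$-Lipschitz in $a$. Let $s$ be the norm of the bilinear form $\vartheta'-\vartheta$. The form $H=s\re\ip\cdot\cdot+i(\vartheta'-\vartheta)$ is nonnegative, so $E_H$ is positive semidefinite with unit diagonal. The entrywise product of $\cT_\vartheta(a)$ and $E_H$ is $\cT_{\vartheta'}(ae^{-\pi s|\cdot|^2/2})$. The Schur product theorem then gives
\[
 \min\spec\cT_{\vartheta'}(a)\ge\min\spec\cT_\vartheta(a)-\big\|a\,(1-e^{-\pi s|\cdot|^2/2})\big\|_1 .
\]
The same holds with $\vartheta$ and $\vartheta'$ exchanged, and the last term tends to zero with $s$.
\end{proof}

We also use the following consequence of compactness. If $\phi$ and $\psi\ge0$ are continuous real functions on $X$ and $\psi$ has a zero, then
\begin{equation}\label{eq:penalty}
 \lim_{R\to\infty}\ \min_X\,(\phi+R\psi)=\min_{\psi=0}\phi .
\end{equation}

\section{Proofs of main results}

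\subsection{The Hermite expansion used in Theorem \ref{thm:gauss}}

\begin{lemma}\label{lem:model}
Let $h$ be positive definite, and let $H'_\delta$ be given by \eqref{eq:model}, where $\alpha\to1$ as $\delta\to0$. Then $\liminf\delta^{-m}\mu(H'_\delta)\ge\kappa(h)/N$.
\end{lemma}

\begin{proof}
Choose unitary coordinates in which $h={\rm diag}(h_1,\dots,h_d)$. For small $\delta$ put
\[
 t_l=2\delta h_l\in(0,1),\qquad (Lz)_l=\sqrt{\alpha(1-t_l)}\ \bar z_l,\qquad \vartheta_\delta=\omega(L\,\cdot\,,L\,\cdot).
\]
Since $H'_\delta(z,w)=\alpha\sum_l(\bar z_lw_l+t_lz_l\bar w_l)$, we have
\begin{equation}\label{eq:imre}
 \im H'_\delta=\vartheta_\delta,\qquad H'_\delta(z,z)=\sum_l\frac{1+t_l}{1-t_l}\,|(Lz)_l|^2 .
\end{equation}
The monomials $\phi_k(z)=(\pi^{|k|}/k!)^{1/2}z^k$, for $k\in\mathbb N_0^d$, are the Bargmann transforms of the Hermite functions and form an orthonormal basis of $\cF$. In terms of the Laguerre polynomials $\mathsf L_n$, we have \cite[Section 1.9]{Fo}
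\[
 a_k(z):=a_{\phi_k,\phi_k}(z)=e^{-\pi|z|^2/2}\prod_l\mathsf L_{k_l}(\pi|z_l|^2).
\]
The generating function $\sum_nt^n\mathsf L_n(s)=(1-t)^{-1}e^{-ts/(1-t)}$, together with \eqref{eq:EH} and \eqref{eq:imre}, gives
\begin{equation}\label{eq:hermite}
 E_{H'_\delta}=\prod_l(1-t_l)\ \sum_{k\in\mathbb N_0^d}t^k\,\cT_{\vartheta_\delta}(a_k\circ L),
\end{equation}
where the series converges entrywise. By Lemma \ref{lem:twisted}(ii), every term is a Gram matrix and hence positive semidefinite.

Fix $R>0$. For small $\delta$ we have $t^k\ge R\delta^m$ whenever $|k|<m$. We discard the terms with $|k|>m$ in \eqref{eq:hermite} and obtain
\[
 \mu(H'_\delta)\ge\delta^m\prod_l(1-t_l)\ \min\spec\cT_{\vartheta_\delta}(b_R\circ L),\qquad
 b_R=R\sum_{|k|<m}a_k+\sum_{|k|=m}(2h)^ka_k ,
\]
where $(2h)^k=\prod_l(2h_l)^{k_l}$. As $\delta\to0$, the map $L$ tends to complex conjugation, which leaves each $a_k$ unchanged. Thus $\vartheta_\delta\to-\omega$ and $b_R\circ L\to b_R$ in $\ell^1(\Gamma)$. Lemmas \ref{lem:cont}, \ref{lem:twisted}(iii) and \ref{lem:zak} now give
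\[
 \liminf\delta^{-m}\mu(H'_\delta)\ge\min_x\sum_{j=1}^N\Big(R\sum_{|k|<m}|Z_j\phi_k(x)|^2+\sum_{|k|=m}(2h)^k|Z_j\phi_k(x)|^2\Big).
\]
Integration in polar coordinates shows that $\overline{Z_j\phi_k(x)}=(\theta_{j,x},\phi_k)$ is the coefficient of $\phi_k$ in the Taylor series of $\theta_{j,x}$. The coefficient of $R$ above therefore vanishes exactly on $B_m$. For $x\in B_m$, orthonormality of the $\phi_k$ gives
\[
 \sum_{|k|=m}(2h)^k|Z_j\phi_k(x)|^2=\int_{\C^d}\big|p_{j,x}\big((2h)^{1/2}w\big)\big|^2e^{-\pi|w|^2}dw .
\]
We let $R\to\infty$ and use \eqref{eq:penalty} to conclude.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{app:general}

Here $N=1$ and $\Gamma=\Lambda_0$. The operators $D_f$ are those of Lemma \ref{lem:twisted}(ii) with $M=M_\delta$. We first express the norm of $\cF$ through finitely many sequences on $\Gamma$.

\begin{lemma}\label{lem:aux}
There are $g_1,\dots,g_n\in\cF_\cS$ such that $\sum_i|Zg_i|^2=1$ and $\|\sum_iD_{g_i}D_{g_i}^*-I\|\to0$.
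\end{lemma}

\begin{proof}
We have $|Z(W(y)1)(x)|^2=\rho(x+y)$. By compactness, there are finitely many functions $k_i=W(y_i)1$ such that the smooth periodic function $r=\sum_i|Zk_i|^2$ is positive. Write $r(x)^{-1/2}=\sum_{\nu\in\Gamma}b(\nu)e^{-2\pi i\omega(x,\nu)}$, where $b$ decreases rapidly, and set
\[
 g_i=\sum_\nu b(\nu)\chi(\nu)W(\nu)k_i\in\cF_\cS .
\]
By \eqref{eq:W}, we have $Z(\chi(\nu)W(\nu)f)(x)=e^{-2\pi i\omega(x,\nu)}Zf(x)$. Hence $Zg_i=r^{-1/2}Zk_i$, which gives the first claim.

By Lemma \ref{lem:zak}, the restriction of $\sum_ia_{g_i,g_i}$ to $\Gamma$ has symbol $1$, so it is the indicator of the origin. By Lemma \ref{lem:twisted}(i) and (ii) with $M=I-\delta S$, the sum of the Gram matrices of the $g_i$ on $\Lambda_\delta$ tends to the identity in norm. We now apply Proposition \ref{prop:duality} to the lattice $M_\delta\Gamma$, whose adjoint is $\Lambda_\delta$. It shows that both spectral bounds of $\sum_iD_{g_i}D_{g_i}^*$ tend to $1$.
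\end{proof}

Set $T_i=D_{g_i}^*D_g=\cT_{\omega_\delta}(a_{g,g_i}\circ M_\delta)$, and let $q_i=Zg\,\overline{Zg_i}$ be the symbol of $a_{g,g_i}$. Proposition \ref{prop:duality} and Lemma \ref{lem:aux} give
\begin{equation}\label{eq:AT}
 A(g,\Lambda_\delta)=(1+o(1))\inf_{\|c\|=1}\ \sum_i\|T_ic\|^2 .
\end{equation}

We next describe the action of such operators on wave packets. Fix $x_0\in\C^d$ and put $\eps=\sqrt\delta$. For $f\in\cS(\C^d)$, define
\[
 J_\eps f(\gamma)=\eps^d\,e_{x_0}(\gamma)\,f(\eps\gamma).
\]
The norms $\|J_\eps f\|_{\ell^2}$ are bounded by a fixed Schwartz seminorm of $f$. Their squares are Riemann sums, so $\|J_\eps f\|_{\ell^2}\to\|f\|_{L^2}$. For $v\in\C^d$, let $\nabla_v=\partial_v+i\pi\sigma(y,v)$, where $y$ is the variable and $\partial_v$ is the real directional derivative. For $\ell$ as in \eqref{eq:bracket}, put
\[
 Q(\ell)=\nabla_{v_1}+i\nabla_{v_2}.
\]
The map $\ell\mapsto Q(\ell)$ is complex-linear and sends $\omega(\cdot,v)$ to $\nabla_v$.

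\begin{lemma}\label{lem:packet}
Let $a\in\cS(\C^d)$. Then $\cT_{\omega_\delta}(a\circ M_\delta)J_\eps=J_\eps P_\eps$, where the operators $P_\eps$ are equicontinuous on $\cS(\C^d)$. For every $K$ and every $f\in\cS(\C^d)$,
\[
 P_\eps f=\sum_{k\le K}\eps^kP^{(k)}f+O(\eps^{K+1})\quad\text{in }\cS(\C^d).
\]
The $P^{(k)}$ are differential operators with polynomial coefficients, with $P^{(0)}=\hat a(x_0)$ and $P^{(1)}=(2\pi i)^{-1}Q(d\hat a(x_0))$.
\end{lemma}

\begin{proof}
By \eqref{eq:M} and \eqref{eq:ex}, the intertwining relation holds with
\[
 P_\eps f(y)=\sum_{\nu\in\Gamma}a(M_\delta\nu)\,e_{x_0}(\nu)\,e^{i\pi\eps\sigma_\delta(y,\nu)}f(y+\eps\nu),\qquad\delta=\eps^2 .
\]
Each Schwartz seminorm of each $\eps$-derivative of the summand is bounded by a seminorm of $f$ times a rapidly decreasing function of $\nu$, uniformly for small $\eps$. Taylor's formula gives the expansion and the form of its coefficients. The first two are $\sum_\nu a(\nu)e_{x_0}(\nu)$ and $\sum_\nu a(\nu)e_{x_0}(\nu)\nabla_\nu$. Finally,
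\begin{equation}\label{eq:dsymbol}
 d\hat a(x)=2\pi i\sum_\nu a(\nu)e_x(\nu)\,\omega(\cdot,\nu),
\end{equation}
which identifies $P^{(1)}$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $Q=Q(\ell)$ and $s=\{\ell\}$. The infimum of $\|Qf\|^2/\|f\|^2$ over nonzero $f\in\cS(\C^d)$ is at most $4\pi\max\{s,0\}$. If $s<0$, there is a Gaussian $f_0$ with $Qf_0=0$ such that $Q$ maps the space of polynomial multiples of $f_0$ onto itself.
\end{lemma}

\begin{proof}
Suppose that $s\ne0$. Write $y=y_1v_1+y_2v_2+y'$, where $y_1,y_2\in\R$ and $\sigma(y',v_1)=\sigma(y',v_2)=0$, and put $\zeta=y_1+iy_2$. Then $Q=2\partial_{\bar\zeta}-\pi s\zeta$. For $f_0=e^{-\pi|s||\zeta|^2/2-|y'|^2}$ we find $Qf_0=-\pi(|s|+s)\zeta f_0$. If $s>0$, this gives $\|Qf_0\|^2=4\pi s\|f_0\|^2$. If $s<0$, then $Q(pf_0)=2(\partial_{\bar\zeta}p)f_0$ for every polynomial $p$, and $\partial_{\bar\zeta}$ is onto on polynomials.

Suppose that $s=0$. Then $\sigma$ vanishes on the real span $V$ of $v_1$ and $v_2$. Write $y=y_V+y'$ along $V$ and a complement, and put $\varphi(y)=\pi\sigma(y',y_V)$. For $v\in V$ we have $\partial_v\varphi=\pi\sigma(y,v)$, and therefore $Q(e^{-i\varphi}f)=e^{-i\varphi}(\partial_{v_1}+i\partial_{v_2})f$. Dilating $f$ shows that the infimum is zero.
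\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $\beta=\beta(g,S)$, and let $x_0$ attain the minimum in \eqref{eq:beta}. At every zero $x$ of $Zg$ we have
\begin{equation}\label{eq:dq}
 q_i(x)=0,\qquad dq_i(x)=\overline{Zg_i(x)}\,dZg(x),\qquad\sum_i\{dq_i(x)\}=\{dZg(x)\}.
\end{equation}

\emph{Lower bound.} Let $a=a_{g,g_i}$ and $a_\delta=a\circ M_\delta$. By Lemma \ref{lem:twisted}(i), we have $\delta^{-1}[T_i^*,T_i]=\cT_{\omega_\delta}(b_\delta)$ with
\[
 b_\delta(\xi)=\sum_{\nu+\nu'=\xi}e^{i\pi\omega(\nu,\nu')}\,\frac{2i\sin(\pi\delta\sigma_\delta(\nu,\nu'))}{\delta}\,a_\delta^*(\nu)\,a_\delta(\nu').
\]
Since $a$ is a Schwartz function, $b_\delta$ converges in $\ell^1$ to the sequence $b_0$ obtained by replacing the fraction with $2\pi i\sigma(\nu,\nu')$ and $a_\delta$ with $a$. To compute its symbol at a point $x$, put $c_\nu=a(\nu)e_x(\nu)$, $w_1=\sum(\re c_\nu)\nu$ and $w_2=\sum(\im c_\nu)\nu$. By \eqref{eq:ex} and \eqref{eq:dsymbol},
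\[
 \hat b_0(x)=-2\pi i\sum_{\nu,\nu'}\bar c_\nu c_{\nu'}\,\sigma(\nu,\nu')=4\pi\sigma(w_1,w_2)=\frac1\pi\{dq_i(x)\}.
\]
Fix $R>0$. For $\delta\le1/R$,
\[
 \frac1\delta\sum_iT_i^*T_i\ \ge\ \frac1\delta\sum_i[T_i^*,T_i]+R\sum_iT_iT_i^* .
\]
By Lemmas \ref{lem:twisted} and \ref{lem:cont}, the bottom of the spectrum of the right side converges to
\[
 \min_x\Big(\frac1\pi\sum_i\{dq_i(x)\}+R\,|Zg(x)|^2\Big).
\]
As $R\to\infty$, this tends to $\beta$ by \eqref{eq:penalty} and \eqref{eq:dq}. Since $A\ge0$, it follows from \eqref{eq:AT} that $\liminf\delta^{-1}A(g,\Lambda_\delta)\ge\max\{\beta,0\}$.

\emph{Upper bound.} Put $Q=Q(dZg(x_0))$. By Lemma \ref{lem:packet} and \eqref{eq:dq}, for every $f\in\cS(\C^d)$,
\[
 \frac1\delta\sum_i\|T_iJ_\eps f\|^2\longrightarrow\frac1{4\pi^2}\sum_i|Zg_i(x_0)|^2\,\|Qf\|^2=\frac1{4\pi^2}\|Qf\|^2 .
\]
Lemma \ref{lem:Q} applies with $s=\pi\beta$. Together with \eqref{eq:AT}, it gives $\limsup\delta^{-1}A(g,\Lambda_\delta)\le\max\{\beta,0\}$.

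\emph{Fast decay when $\beta<0$.} Number the auxiliary windows so that $Zg_1(x_0)\ne0$. We first make $T_1c$ small, and then show that the other $T_ic$ are small as well.

Let $P^{(k)}$ be the coefficients given by Lemma \ref{lem:packet} for $T_1$. Then $P^{(0)}=0$, and $P^{(1)}$ is a nonzero multiple of $Q$. Take $f_0$ from Lemma \ref{lem:Q}. All the $P^{(k)}$ preserve the space of polynomial multiples of $f_0$. In this space we can therefore solve
\[
 P^{(1)}f_k=-\sum_{j=2}^{k+1}P^{(j)}f_{k+1-j},\qquad k=1,2,\dots
\]
Fix $K$, and put $c=J_\eps\sum_{k\le K}\eps^kf_k$ and $u_i=T_ic$. Then
\begin{equation}\label{eq:u1}
 \|c\|\to\|f_0\|_{L^2}>0,\qquad\|u_1\|=O(\eps^{K+2}).
\end{equation}

Write $\|u\|^2=\sum_i\|u_i\|^2$ and $F=D_gc$, so that $u_i=D_{g_i}^*F$. By Lemma \ref{lem:aux}, for small $\delta$ we have $\|F\|\le2\|u\|$, and we can write $F=\sum_jD_{g_j}\psi_j$ with
\[
 \psi_j=D_{g_j}^*\Big(\sum_iD_{g_i}D_{g_i}^*\Big)^{-1}F,\qquad\|\psi_j\|\le2\|F\| .
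\]
Thus $u_i=\sum_jG_{ij}\psi_j$, where $G_{ij}=D_{g_i}^*D_{g_j}$. At $\delta=0$ the symbol of $G_{ij}$ is $Zg_j\,\overline{Zg_i}$, so the symbol of $G_{11}G_{ij}-G_{i1}G_{1j}$ vanishes. By Lemma \ref{lem:twisted}(i), this operator tends to zero in norm as $\delta\to0$. We apply it to $\psi_j$ and sum over $j$ to obtain
\begin{equation}\label{eq:apriori}
 \|G_{11}u_i\|\le C\|u_1\|+o(1)\|u\|,\qquad i=1,\dots,n .
\end{equation}

By Lemma \ref{lem:packet}, we have $u_i=J_\eps\big(\sum_{k\le K}\eps^kf_{i,k}+O(\eps^{K+1})\big)$, with fixed Schwartz functions $f_{i,k}$ and the remainder taken in $\cS(\C^d)$. Suppose that some $f_{i,k}$ is nonzero, and choose one with $k$ minimal. Then $\|u\|=O(\eps^k)$. Lemma \ref{lem:packet} applied to $G_{11}$ gives
\[
 \eps^{-k}\|G_{11}u_i\|\longrightarrow|Zg_1(x_0)|^2\,\|f_{i,k}\|_{L^2}>0 .
\]
On the other hand, \eqref{eq:u1} and \eqref{eq:apriori} give $\|G_{11}u_i\|=o(\eps^k)$, a contradiction. Hence all the $f_{i,k}$ vanish and $\|u\|^2=O(\delta^{K+1})$. By \eqref{eq:AT} and \eqref{eq:u1}, we conclude that $A(g,\Lambda_\delta)=O(\delta^{K+1})$. Since $K$ was arbitrary, the theorem follows.
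\end{proof}

\end{document}
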